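\documentclass[journal,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,stmaryrd,paralist}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exe}[theo]{Example}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lk}{\mathcal{L}}
\newcommand{\ew}{\trianglerighteq}
\newcommand{\gst}{\geq_{\mathrm{st}}}
\newcommand{\set}[1]{\llbracket 1,#1\rrbracket}
\DeclareMathOperator*{\argmax}{arg\,max}

\begin{document}

\title{Quantifying Consensus in Private Aggregation\\ via the Excess Wealth Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \textit{Private Aggregation of Teacher Ensembles} (PATE) framework, a query is expected to cost less privacy when the teachers agree on its label. Saeidian, Cervia, Oechtering and Skoglund formalized this by stating that, for log-concave noise, the entrywise maximal leakage of Report-Noisy-Max is Schur-concave in the histogram of known votes. We show that with three or more classes this statement fails for every noise density once the ensemble is large. We then identify the order that should replace majorization, namely the \textit{excess wealth order}. For log-concave noise, the leakage about one teacher, or about any group of teachers, is non-increasing in this order. The order is optimal: if the density is also continuous, every comparison outside the order is reversed, at some noise level, by adding the same votes to both histograms without changing the ranking of the classes. The monotonicity comes from a stronger result: independent, identically distributed noise preserves the excess wealth order, almost surely under a suitable coupling, if and only if its density is log-concave. Finally, we deduce tight bounds on the leakage for every number of teachers.
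\end{abstract}

\section{Introduction}
\label{sec:intro}
A model trained on sensitive data can reveal whether a given record took part in its training~\cite{shokri}. The \textit{Private Aggregation of Teacher Ensembles} (PATE) framework~\cite{pate1,pate2} limits this risk by letting teachers, trained on disjoint parts of the data, vote on the label of each query. Only the label with the largest noisy vote count is released. Much of the appeal of PATE lies in a \textit{synergy between privacy and accuracy}: when the teachers agree, a single teacher has little influence on the label, so the label says little about that teacher's data.

Saeidian, Cervia, Oechtering and Skoglund~\cite{scos} proposed to make this synergy precise using \textit{maximal leakage}~\cite{issa}. They consider an adversary who knows all the training entries but one, and hence all the votes but one. The leakage of a query is then a function of the histogram of known votes. Their main theorem~\cite[Theorem 10]{scos} states that this function is Schur-concave whenever the noise has a log-concave density. In other words, the leakage should not grow when a vote moves from a less popular class to a more popular one.

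With three or more classes, however, such a move need not create agreement. The histogram $(100,100,0)$ majorizes $(100,50,50)$, yet the first is a tie and the second has a clear winner. We will see that this observation disproves the theorem for every noise density. This leaves open the question that the theorem was meant to answer: in what sense does more consensus imply less leakage?

In this paper, we answer this question. Sort a histogram as $v_1\geq\dots\geq v_m$, and let
\begin{equation*}
S_k(v)=\sum_{i=1}^k (v_i-v_{k+1}),\qquad k=1,\dots,m-1,
\end{equation*}
be the number of votes standing above the level of the $(k+1)$th class. We prove that the leakage does not increase when all these numbers weakly increase, and that none of the $m-1$ conditions can be relaxed. The resulting order is the excess wealth order of reliability and risk theory, applied to the vote counts.

\subsection{Contributions}
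Our results are the following.
\begin{enumerate}[i)]
\item \textbf{Disproving Schur-concavity.} For $m\geq3$ classes and any noise density, the entrywise leakage is not Schur-concave once the ensemble is large. Changing the mechanism does not help: any aggregation rule with Schur-concave leakage errs with probability at least $1/(mL+2)$ on some histogram where the winner leads by about a quarter of the $L$ votes or more (Theorem~\ref{theo:failure}).

\item \textbf{Proving the synergy in its optimal form.} For log-concave noise, the leakage about any number of teachers is non-increasing in the excess wealth order. Suppose that the density is also continuous, as for Laplace, Gaussian and Gumbel noise. Then this is the largest order that has this property at all noise levels and that, like majorization, is stable under adding similarly ranked votes (Theorem~\ref{theo:main}). The bounds of Corollary~\ref{cor:bounds} follow, including the extremal claims of~\cite{scos}, which remain true.

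\item \textbf{Characterizing the noise that preserves consensus.} We prove that the noisy histograms can be coupled so that they remain ordered almost surely, and that this property characterizes log-concave noise (Theorem~\ref{theo:preserve}). We also show that the weaker statement about the leakage alone does not characterize log-concavity (Proposition~\ref{prop:cosh}).
\end{enumerate}

\subsection{Other Related Work}
\textbf{Subset selection.} As we observe in Lemma~\ref{lem:count}, the exponential of the leakage is the expected number of noisy counts lying near the largest one. This is the expected size of the subset chosen by Gupta's selection rule. Gupta~\cite{gupta} showed, under a monotone likelihood ratio assumption, that it is largest when all the parameters are equal, and Gupta and Panchapakesan~\cite{gp} treated more general families. That a full tie maximizes the leakage is therefore a classical fact in another language. For the number of near-maxima in identically distributed samples, see~\cite{pakes,daly}.

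\textbf{Preservation of orders.} The excess wealth, or right spread, order was introduced in~\cite{fkm,ss} and is the mirror image of Jewitt's location independent risk order~\cite{jewitt}. Hu, Chen and Yao~\cite{hcy} proved that these orders are closed under convolution of distributions on the line, under log-concavity assumptions. Theorem~\ref{theo:preserve} concerns instead the joint law of all the spacings of finitely many noisy counts. Its model is the theorem of Marshall and Olkin~\cite{mo} that convolution preserves Schur-concavity, together with the stochastic majorization of Nevius, Proschan and Sethuraman~\cite{nps}. Our proof uses the standard device of pairwise interchanges in a random ranking~\cite{hps}. We are not aware of an earlier version of Theorem~\ref{theo:preserve} or Theorem~\ref{theo:main}, or of an earlier correction of~\cite[Theorem 10]{scos}.

\subsection{Outline of the Paper}
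Section~\ref{sec:background} recalls maximal leakage, PATE and the probabilistic facts that we need. Section~\ref{sec:order} defines the excess wealth order on histograms and states the preservation theorem. Section~\ref{sec:leakage} contains the privacy analysis, and Section~\ref{sec:conclusions} concludes. The longer proofs are in the appendices.

\section{Background}
\label{sec:background}
We write $\set{m}=\{1,\dots,m\}$. The vector $\delta_j$ is the $j$th unit vector, and $\mathbf 1$ is the all-ones vector. The coordinates of $x\in\R^m$ in non-increasing order are $x_{[1]}\geq\dots\geq x_{[m]}$, and $x$ is \textit{sorted} if $x_1\geq\dots\geq x_m$. A \textit{histogram} is a vector of non-negative integers, and its \textit{lead} is $x_{[1]}-x_{[2]}$. Logarithms are natural.

\subsection{Maximal Leakage}
Maximal leakage~\cite{issa} is the logarithm of the largest factor by which an observation $Y$ can raise the probability of guessing a randomized function of a secret $X$. For an adversary with side information $Z=z$, and for finite alphabets, it equals~\cite[Proposition 3]{scos}
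\begin{equation}\label{eq:pcml}
\Lk(X\to Y\mid Z=z)=\log\sum_{y}\ \max_{x:\,P_{X|Z}(x|z)>0}P_{Y|XZ}(y|x,z).
\end{equation}
We use~\eqref{eq:pcml} as the definition.

\subsection{The PATE Framework}
Each of $L$ teachers is trained on its own part of the data and assigns a query to one of $m\geq2$ classes. Let $V$ be the histogram of these votes. The \textit{Report-Noisy-Max} mechanism~\cite{dr} releases
\begin{equation*}
Y=\argmax_{j\in\set m}\ (V_j+N_j).
\end{equation*}
Throughout, $N=(N_1,\dots,N_m)$ has i.i.d.\ coordinates with a density $g$ and distribution function $G$, so ties have probability zero. The released labels are used to train a student model.

\subsection{Orders and Log-Concavity}
A vector $u$ \textit{majorizes} $v$, written $u\succ v$, if $\sum_{i\leq k}u_{[i]}\geq\sum_{i\leq k}v_{[i]}$ for all $k$, with equality for $k=m$. A function $\Phi$ is \textit{Schur-concave} if $u\succ v$ implies $\Phi(u)\leq\Phi(v)$.

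A density $g$ is \textit{log-concave} if $\log g:\R\to[-\infty,\infty)$ is concave. In that case,
\begin{equation}\label{eq:tp2}
g(x-a)\,g(y-b)\geq g(x-b)\,g(y-a)\qquad\text{for } x\geq y,\ a\geq b,
\end{equation}
because the two arguments on the left lie between those on the right and have the same sum. Convolutions of log-concave densities are log-concave. If a law with a density is a weak limit of laws with log-concave densities, then it has a log-concave density~\cite{sw}.

For random vectors $A,B$ in $\R^d$, we write $A\gst B$ if $\E\psi(A)\geq\E\psi(B)$ for every bounded, continuous, coordinatewise non-decreasing $\psi$. This relation is preserved under weak limits. By Strassen's theorem~\cite{strassen,kko}, it holds if and only if $A$ and $B$ can be coupled so that $A\geq B$ coordinatewise almost surely.

\section{The excess wealth order}
\label{sec:order}
In this section, we define our notion of consensus and describe how it interacts with noise.

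\begin{defi}[Excess wealth order]
For $x\in\R^m$, let $S(x)=(S_1(x),\dots,S_{m-1}(x))$, where
\begin{equation*}
S_k(x)\coloneqq\sum_{i=1}^k\bigl(x_{[i]}-x_{[k+1]}\bigr).
\end{equation*}
We write $u\ew v$ if $S_k(u)\geq S_k(v)$ for all $k\in\set{m-1}$.
\end{defi}

This is the order of~\cite{fkm,ss} applied to the uniform distributions on the coordinates of $u$ and $v$. It ignores permutations and common shifts of the coordinates, and it does not require $u$ and $v$ to have the same sum. Its elementary moves are the Helmert vectors
\begin{equation*}
\eta_k\coloneqq\delta_1+\dots+\delta_k-k\,\delta_{k+1},\qquad k\in\set{m-1}.
\end{equation*}
Adding $\eta_k$ takes $k$ votes from the class of rank $k+1$ and gives one to \textit{each} class above it.

\begin{lem}\label{lem:order}
With $S_0\coloneqq0$, the following hold.
\begin{enumerate}[(i)]
\item $S_k(x)-S_{k-1}(x)=k\,(x_{[k]}-x_{[k+1]})$. In particular, $S_1(x)\leq\dots\leq S_{m-1}(x)$.
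\item If $u\ew v$, then $u_{[1]}-u_{[j]}\geq v_{[1]}-v_{[j]}$ for all $j$.
\item For sorted $u$ and $v$, we have $u\ew v$ if and only if $u-v=c\mathbf 1+\sum_l c_l\eta_l$ with $c\in\R$ and all $c_l\geq0$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
Part (i) is immediate, and it gives
\begin{equation*}
x_{[1]}-x_{[k+1]}=\sum_{l=1}^k\frac{S_l(x)-S_{l-1}(x)}{l}=\frac{S_k(x)}{k}+\sum_{l=1}^{k-1}\frac{S_l(x)}{l(l+1)}.
\end{equation*}
This proves (ii). For (iii), note that $\mathbf 1,\eta_1,\dots,\eta_{m-1}$ is an orthogonal basis of $\R^m$, and that $S_k(x)=\langle\eta_k,x\rangle$ for sorted $x$.
\end{IEEEproof}

Each $\eta_l$ has non-negative partial sums. Thus, among vectors with the same sum, $u\ew v$ implies $u\succ v$. The two orders agree for $m=2$ and differ for $m\geq3$. For instance, $(4,4,0)\succ(4,2,2)$, whereas $S(4,4,0)=(0,8)$ and $S(4,2,2)=(2,2)$ are incomparable.

\begin{theo}[Preservation of consensus]\label{theo:preserve}
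For a noise density $g$, the following are equivalent.
\begin{enumerate}[(a)]
\item The density $g$ is log-concave, up to a change on a null set.
\item For every $m\geq2$ and all $u,v\in\R^m$ with $u\ew v$, we have $S(u+N)\gst S(v+N)$. That is, there are copies $N'$ and $N''$ of $N$ on a common probability space with $u+N'\ew v+N''$ almost surely.
\end{enumerate}
\end{theo}
The proof is given in Appendix~\ref{app:preserve}. The two forms of (b) are equivalent by Strassen's theorem, since a coupling of $S(u+N)$ and $S(v+N)$ extends to the noise vectors through their conditional laws.

\section{Information leakage analysis of PATE}
\label{sec:leakage}
We first express the leakage as an expected count. We then show that it is not Schur-concave, prove the correct form of the synergy, and derive bounds.

\subsection{System Model}
We use the model of~\cite{scos}, except that we allow $t\geq1$ unknown votes. The adversary knows the histogram $v$ of the other $L-t$ votes, and each unknown vote may go to any class. By~\eqref{eq:pcml}, the leakage of the aggregation mechanism is
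\begin{equation}\label{eq:leak}
\Lk_t(v)\coloneqq\log\sum_{j=1}^m\max_{z}\ \Prob(Y=j\mid V=v+z),
\end{equation}
where $z$ ranges over the histograms of $t$ votes. The entrywise leakage of~\cite{scos} is $\Lk_1$. Any $t$ training entries affect at most $t$ teachers, so $\Lk_t$ bounds the leakage about such a group of entries.

For real $\tau>0$ and $x\in\R^m$, define
\begin{equation*}
K_\tau(x)\coloneqq\bigl|\{j:\ x_j>x_{[1]}-\tau\}\bigr|,\qquad F_\tau(x)\coloneqq\E K_\tau(x+N).
\end{equation*}

\begin{lem}\label{lem:count}
For every noise density, $\Lk_t(v)=\log F_t(v)$.
\end{lem}
\begin{IEEEproof}
If label $j$ wins for some $z$ and some value of the noise, then it also wins for $z=t\delta_j$ and the same noise. The $j$th term in~\eqref{eq:leak} is therefore $\Prob\bigl(v_j+N_j+t>\max_l(v_l+N_l)\bigr)$. Summing over $j$ gives $F_t(v)$.
\end{IEEEproof}

Thus $K_t(v+N)$ is the number of labels that the unknown teachers can produce for the given noise, and the leakage is the logarithm of its mean.

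\subsection{Measuring the Entrywise Information Leakage}

\subsubsection{The failure of Schur-concavity}
We begin with a counterexample for the Laplace noise studied in~\cite{scos}.

\begin{exe}
Let $m=3$, $L=201$ and $g(y)=\frac\gamma2e^{-\gamma|y|}$ with $\gamma=0.1$. For $x\geq0$, we have $Q(x)\coloneqq\Prob(N_1-N_2>x)=\frac14(2+\gamma x)e^{-\gamma x}$. Take $u=(100,100,0)$ and $v=(100,50,50)$, so that $u\succ v$. Bounding the terms of~\eqref{eq:leak} by pairwise comparisons gives
\begin{equation*}
F_1(u)\geq2\bigl(1-Q(1)-Q(101)\bigr)>1.049,\qquad F_1(v)\leq1+2Q(49)<1.026.
\end{equation*}
Hence $\Lk_1(u)>\Lk_1(v)$, contrary to Schur-concavity.
\end{exe}

Neither the Laplace distribution nor the Report-Noisy-Max mechanism is to blame.

\begin{theo}\label{theo:failure}
Let $m\geq3$.
\begin{enumerate}[(i)]
\item For every noise density and all sufficiently large $L$, the leakage $\Lk_1$ is not Schur-concave on the histograms of $L-1$ votes.
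\item Let $L\geq8$, and consider any randomized rule $P_{Y|V}$ that maps histograms of $L$ votes to labels. Let $\varepsilon$ be its largest probability of missing the plurality label, over the histograms with lead at least $(L-7)/4$. If its leakage~\eqref{eq:leak} with $t=1$ is Schur-concave, then $\varepsilon\geq1/(mL+2)$.
\end{enumerate}
\end{theo}
The proof is given in Appendix~\ref{app:failure}. For comparison, Report-Noisy-Max with Laplace or Gaussian noise of a fixed scale has $\varepsilon$ exponentially small in $L$.

\begin{rem}
The proof in~\cite[Appendix B]{scos} sorts the histogram and then checks Schur's condition for the first two coordinates only. Symmetry permits either reduction, but not both at once. That computation therefore concerns only transfers from the runner-up to the leader. This is the direction $\eta_1$, for which its conclusion is correct.
\end{rem}

\subsubsection{The privacy-accuracy synergy}
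We now state our main theorem.

\begin{theo}\label{theo:main}
Let the noise density $g$ be log-concave, let $m\geq2$ and $t\geq1$, and let $u$ and $v$ be histograms.
\begin{enumerate}[(i)]
\item If $u\ew v$, then $K_t(v+N)\gst K_t(u+N)$, and consequently
\begin{equation*}
\Lk_t(u)\leq\Lk_t(v).
\end{equation*}
\item Suppose that $g$ is also continuous on $\R$, and that $u$ and $v$ are sorted. Then $u\ew v$ if and only if
\begin{equation}\label{eq:stable}
\Lk_t(u+w)\leq\Lk_t(v+w)
\end{equation}
for every sorted histogram $w$ and every rescaling $\sigma N$, $\sigma>0$, of the noise.
\end{enumerate}
\end{theo}
The proof is given in Appendix~\ref{app:main}.

Part (i) shows that the Schur-concavity claimed in~\cite{scos} is true for $m=2$. For general $m$, Lemma~\ref{lem:order}(ii) shows that if $u\ew v$, then the class leading $u$ wins the noisy comparison at least as often as the class leading $v$. Accuracy and privacy therefore improve together.

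Part (ii) says that the order is optimal. Call a relation on sorted histograms \textit{stable} if it persists when the same sorted histogram is added to both sides. Majorization and $\ew$ are both stable. By (ii), every stable relation along which the leakage is non-increasing at all noise levels is contained in $\ew$. In particular, we can tell exactly which of the transfers that generate majorization are always safe.

\begin{cor}\label{cor:transfer}
For log-concave noise, moving one vote to a leading class never increases $\Lk_t$. If $g$ is also continuous and $2\leq i<j\leq m$, then there are a histogram and a noise scale for which moving one vote from rank $j$ to rank $i$ strictly increases $\Lk_t$.
\end{cor}
\begin{IEEEproof}
For the first claim, sort $v$ so that the receiving class is first and the donor $j$ is last among the classes with its count. Then $v+\delta_1-\delta_j$ is sorted, and $\langle\eta_k,\delta_1-\delta_j\rangle\geq0$ for all $k$. For the second claim, take a sorted $v$ with distinct positive entries. Then $v+\delta_i-\delta_j$ is sorted and $\langle\eta_{i-1},\delta_i-\delta_j\rangle=-(i-1)<0$, so Theorem~\ref{theo:main}(ii) applies.
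\end{IEEEproof}

\begin{exe}
Suppose that the full histogram $V$ has the unique plurality label $1$. If the unknown teacher voted for $j\neq1$, the known histogram is $V-\delta_j$. It arises from $V-\delta_1$ by moving a vote to a leading class. The leakage is therefore largest for the teachers who voted with the plurality. For $V=(5,3,2,1)$ and Laplace noise, this was observed numerically in~\cite[Example 14]{scos}.
\end{exe}

\subsubsection{Data-independent and data-dependent bounds}
For $\Delta\geq0$, define
\begin{equation*}
B(\Delta)\coloneqq F_t(\Delta\delta_1)=\int_{-\infty}^{\infty}\Bigl[G(y+t+\Delta)^{m-1}+(m-1)\,G(y+t-\Delta)\,G(y+t)^{m-2}\Bigr]g(y)\,dy.
\end{equation*}

\begin{cor}\label{cor:bounds}
Let $g$ be log-concave, and let $v$ be a histogram of $L-t$ votes with lead $\Delta$. Then
\begin{equation*}
\log B(L-t)\leq\Lk_t(v)\leq\log B(\Delta)\leq\log B(0).
\end{equation*}
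The first inequality is an equality for unanimous votes. The second is an equality for $v=(q+\Delta,q,\dots,q)$, so no bound in terms of the lead alone is better. The leakage equals $\log B(0)$ for a full tie.
\end{cor}
\begin{IEEEproof}
We have $S_k(a\delta_1)=a$ for all $k$ and all $a\geq0$. By Lemma~\ref{lem:order}(i), $\Delta=S_1(v)\leq S_k(v)\leq S_{m-1}(v)\leq L-t$. Hence $(L-t)\delta_1\ew v\ew\Delta\delta_1\ew0$, and Theorem~\ref{theo:main}(i) applies. The equality cases hold because $K_t$ is invariant under common shifts.
\end{IEEEproof}

The two upper bounds can also be reached by the method of Gupta~\cite{gupta}, which raises the smallest parameters one block at a time. For Laplace noise and $t=1$, the constant $B(0)$ is the one computed in~\cite[Proposition 12]{scos}. That bound and the resulting bound $\Lk_1\leq\gamma$ of~\cite[Theorem 13]{scos} were derived there from Schur-concavity, and the corollary confirms that both are valid.

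\begin{rem}
If $m$ does not divide $L-t$, the most balanced histogram need not have the largest leakage. For noise uniform on $[0,1/2]$, we have $F_1(3,2,2,2)=5/2$, while $F_1(3,3,3,0)=3$.
\end{rem}

\subsubsection{The role of log-concavity}
Theorem~\ref{theo:main}(i) needs some assumption on the noise. If the noise is uniform on $[0,1/2]\cup[4,9/2]$, then $F_1(3,1)=1$ but $F_1(4,0)=5/4$. In view of Theorem~\ref{theo:preserve}, one might expect log-concavity to be necessary for the monotonicity of the leakage as well. This is not so.

\begin{prop}\label{prop:cosh}
Let $g(y)=\cosh(y)/\sinh(1)$ for $y\in[0,1]$ and $g(y)=0$ otherwise. This density is strictly log-convex on its support. Nevertheless, $u\ew v$ implies $\Lk_t(u)\leq\Lk_t(v)$ for all $m$, all $t$ and every rescaling of the noise.
\end{prop}
The proof is given in Appendix~\ref{app:cosh}.

\section{Conclusions}
\label{sec:conclusions}
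We have shown that the synergy between privacy and accuracy in PATE is governed by the excess wealth order, and that majorization fails to describe it when there are three or more classes. The excess wealth order is the largest stable order for which the synergy holds, and log-concave noise is exactly the noise that preserves it. In practice, votes that gather behind the leader never raise the cost of a query, whereas votes that gather behind a rival may do so.

Two questions remain open. We have not described all the densities for which the leakage alone is monotone; by Proposition~\ref{prop:cosh}, they form a strictly larger class than the log-concave ones. Also, Theorem~\ref{theo:main}(ii) determines the comparisons that survive the addition of common votes, and it does not classify isolated pairs of histograms.

\appendices

\section{Proof of Theorem~\ref{theo:preserve}}
\label{app:preserve}
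We use the following consequence of summation by parts:
\begin{equation}\label{eq:abel}
c_1\geq\dots\geq c_r\geq0\ \text{ and }\ \sum_{i\leq s}d_i\geq0\ \text{ for all } s\leq r\quad\Longrightarrow\quad\sum_{i\leq r}c_id_i\geq0.
\end{equation}

\subsection{An Inequality for Random Rankings}
We write $\eta_k(a)$ for the $a$th coordinate of $\eta_k$.

\begin{lem}\label{lem:rank}
Let $A$ be an $m\times m$ matrix with positive entries such that
\begin{equation}\label{eq:A}
A_{ai}A_{bj}\geq A_{aj}A_{bi}\qquad\text{whenever } a<b,\ i<j.
\end{equation}
Let $\pi$ be a random permutation of $\set m$ with $\Prob(\pi=\rho)$ proportional to $\prod_aA_{a,\rho(a)}$. Then, for all $k,l\in\set{m-1}$,
\begin{equation}\label{eq:rank}
\E\sum_{a=1}^m\eta_k(a)\,\eta_l(\pi(a))\geq0.
\end{equation}
\end{lem}
\begin{IEEEproof}
We say that class $\pi(a)$ holds rank $a$. By~\eqref{eq:A}, if $i<j$ and $j$ holds an earlier rank than $i$, then interchanging $i$ and $j$ does not decrease the probability of the permutation.

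Let $\mathsf T=\{\pi(1),\dots,\pi(k+1)\}$. For a set $T$ of $k+1$ classes and $j\in T$, put
\begin{equation*}
p(T)=\Prob(\mathsf T=T),\qquad d_T(j)=1-(k+1)\,\Prob\bigl(\pi(k+1)=j\mid\mathsf T=T\bigr).
\end{equation*}
For $i\in T$ and $j\notin T$, let $T^{i\to j}$ be the set $T$ with $i$ replaced by $j$. We need three facts.

\textbf{Fact 1.} \textit{The function $d_T$ is non-increasing on $T$ and sums to zero. Hence its partial sums are non-negative.} The sum is zero by definition. For $i<j$ in $T$, interchanging $i$ and $j$ maps the event $\{\mathsf T=T,\ \pi(k+1)=i\}$ bijectively onto $\{\mathsf T=T,\ \pi(k+1)=j\}$ without decreasing probabilities. This gives $d_T(i)\geq d_T(j)$.

\textbf{Fact 2.} \textit{If $i<j$, $i\in T$ and $j\notin T$, then $p(T)\geq p(T^{i\to j})$.} On the event $\{\mathsf T=T^{i\to j}\}$, class $j$ holds an earlier rank than class $i$. Interchanging them maps this event bijectively onto $\{\mathsf T=T\}$.

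\textbf{Fact 3.} \textit{If $i<j$, $i\in T$ and $j\notin T$, then $d_T(i)\geq d_{T^{i\to j}}(j)$.} Let $T_0=T\setminus\{i\}$. For $a\leq k+1$, let $W_a$ be the sum of $\prod_bA_{b,\rho(b)}$ over all bijections $\rho:\set{k+1}\setminus\{a\}\to T_0$. For $c\notin T_0$, the weights of the ranks after $k+1$ cancel, and
\begin{equation*}
\Prob\bigl(\pi(k+1)=c\mid\mathsf T=T_0\cup\{c\}\bigr)=\frac{W_{k+1}}{\sum_{a=1}^{k+1}W_a\,A_{ac}/A_{k+1,c}}.
\end{equation*}
By~\eqref{eq:A}, each ratio $A_{ac}/A_{k+1,c}$ is non-increasing in $c$. Comparing $c=i$ with $c=j$ proves the claim.

Now let $f(j)=\sum_{T\ni j}p(T)\,d_T(j)$ and $n=l+1$. The sum in~\eqref{eq:rank} equals $\sum_{j\in\mathsf T}\eta_l(j)-(k+1)\,\eta_l(\pi(k+1))$. Its expectation is therefore
\begin{equation*}
\sum_j\eta_l(j)f(j)=\sum_{i\leq l}\bigl(f(i)-f(n)\bigr).
\end{equation*}
For $i\leq l$, Facts 1 and 3 give
\begin{align*}
f(i)-f(n)&=\sum_{T:\,i,n\in T}p(T)\bigl(d_T(i)-d_T(n)\bigr)+\sum_{T:\,i\in T,\,n\notin T}\Bigl(p(T)\,d_T(i)-p(T^{i\to n})\,d_{T^{i\to n}}(n)\Bigr)\\
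&\geq\sum_{T:\,i\in T,\,n\notin T}\bigl(p(T)-p(T^{i\to n})\bigr)\,d_T(i).
\end{align*}
Summing over $i$, we see that the expectation is at least
\begin{equation}\label{eq:last}
\sum_{T:\,n\notin T}\ \sum_{i\in T,\,i\leq l}\bigl(p(T)-p(T^{i\to n})\bigr)\,d_T(i).
\end{equation}
Fix $T$ with $n\notin T$. By Fact 2, the coefficients $p(T)-p(T^{i\to n})$ are non-negative. They are also non-increasing in $i$. Indeed, for $i<i'\leq l$ in $T$, the set $T^{i\to n}$ arises from $T^{i'\to n}$ by replacing $i$ with $i'$, so $p(T^{i\to n})\leq p(T^{i'\to n})$ by Fact 2. The set $\{i\in T:i\leq l\}$ is an initial segment of $T$. Hence each inner sum in~\eqref{eq:last} is non-negative by Fact 1 and~\eqref{eq:abel}.
\end{IEEEproof}

\subsection{Proof that (a) Implies (b)}
Convolving $g$ with a centered Gaussian density makes it positive and keeps it log-concave. Since $S$ is continuous and $\gst$ is preserved under weak limits, we may assume that $g>0$. Since the noise is exchangeable, we may assume that $u$ and $v$ are sorted. By mollification, it suffices to consider a bounded, non-decreasing test function $\psi$ that is smooth and has a bounded gradient.

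Let $h=u-v$. By Lemma~\ref{lem:order}(iii), $h=c\mathbf 1+\sum_lc_l\eta_l$ with all $c_l\geq0$. For $s\in[0,1]$, the vector $v^s=v+sh$ is sorted. We show that
\begin{equation*}
\Psi(s)\coloneqq\E\,\psi\bigl(S(v^s+N)\bigr)
\end{equation*}
is non-decreasing.

Fix $s$ and put $X=v^s+N$. Almost surely $X$ has distinct coordinates, and we define $\pi$ by $X_{\pi(a)}=X_{[a]}$. The map $S$ is Lipschitz, and near $X$ it is given by $S_k(x)=\sum_a\eta_k(a)\,x_{\pi(a)}$. Dominated convergence and $\sum_a\eta_k(a)=0$ give
\begin{equation}\label{eq:deriv}
\Psi'(s)=\sum_{k,l}c_l\,\E\Bigl[\partial_k\psi\bigl(S(X)\bigr)\sum_a\eta_k(a)\,\eta_l(\pi(a))\Bigr].
\end{equation}
Condition on the order statistics $X_{[1]}>\dots>X_{[m]}$. They determine $\partial_k\psi(S(X))$, which is non-negative. The conditional probability that $\pi=\rho$ is proportional to $\prod_aA_{a,\rho(a)}$, where $A_{ai}=g(X_{[a]}-v^s_i)$. This matrix satisfies~\eqref{eq:A} by~\eqref{eq:tp2}. Lemma~\ref{lem:rank} shows that every term in~\eqref{eq:deriv} is non-negative. Hence $\Psi(1)\geq\Psi(0)$. \hfill$\blacksquare$

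\subsection{Proof that (b) Implies (a)}
\textbf{Reduction to a continuous positive density.} Let $Z$ be an independent standard Gaussian vector, let $\sigma>0$, and let $\psi$ be bounded, continuous and non-decreasing. By the implication just proved, the function $\phi(x)=\E\psi(S(x+\sigma Z))$ satisfies $\phi(x)\geq\phi(x')$ whenever $x\ew x'$. Applying $\phi$ to the coupling in (b) shows that the noise $N+\sigma Z$ also satisfies (b). If its density is log-concave for every $\sigma$, then so is $g$, by letting $\sigma\to0$. We may thus assume that $g$ is continuous and positive. After a translation, its unique median is $0$.

\textbf{Using many classes as a reference point.} Fix $d>0$. For $n\geq1$, $m=2n+3$ and $M>d$, let
\begin{equation*}
u=(d,-d,-M,\dots,-M),\qquad v=(0,0,-M,\dots,-M).
\end{equation*}
Then $S(u)=(2d,2M,\dots,2M)$ and $S(v)=(0,2M,\dots,2M)$, so $u\ew v$. By Lemma~\ref{lem:order}(i),
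\begin{equation*}
R(x)\coloneqq x_{[1]}+x_{[2]}-2x_{[n+3]}=\frac{S_2(x)}{3}+\sum_{l=3}^{n+1}\frac{2S_l(x)}{l(l+1)}+\frac{2S_{n+2}(x)}{n+2}.
\end{equation*}
All the coefficients are positive. Hence (b) implies that the pair $(S_1,R-2M)$ is stochastically larger at $u+N$ than at $v+N$.

Let $M\to\infty$. With probability tending to one, the first two classes hold the first two ranks. Writing $\tilde N_n$ for the sample median of $N_3,\dots,N_{2n+3}$, we obtain
\begin{equation*}
\bigl(|2d+N_1-N_2|,\ N_1+N_2-2\tilde N_n\bigr)\gst\bigl(|N_1-N_2|,\ N_1+N_2-2\tilde N_n\bigr).
\end{equation*}
As $n\to\infty$, we have $\tilde N_n\to0$ in probability, so
\begin{equation*}
\bigl(|2d+N_1-N_2|,\ N_1+N_2\bigr)\gst\bigl(|N_1-N_2|,\ N_1+N_2\bigr).
\end{equation*}

\textbf{Localization.} In a monotone coupling of these two pairs, the second coordinates are ordered and have the same law. They are therefore equal almost surely. Consequently, for all $x\in\R$ and $\epsilon>0$,
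\begin{equation*}
\Prob\bigl(|2d+N_1-N_2|<\epsilon,\ |N_1+N_2-2x|<\epsilon\bigr)\leq\Prob\bigl(|N_1-N_2|<\epsilon,\ |N_1+N_2-2x|<\epsilon\bigr).
\end{equation*}
The two events are congruent squares in the $(N_1,N_2)$-plane, centered at $(x-d,x+d)$ and at $(x,x)$. Dividing by their area and letting $\epsilon\to0$ gives $g(x-d)\,g(x+d)\leq g(x)^2$. Thus $\log g$ is continuous and midpoint concave, hence concave. \hfill$\blacksquare$

\section{Proofs of the results in Section~\ref{sec:leakage}}

\subsection{Proof of Theorem~\ref{theo:failure}}
\label{app:failure}
For integers $a\geq b\geq0$ with $a+b=L-1$, let
\begin{equation}\label{eq:pair}
u=(a,b,0,\dots,0),\qquad v=(a,\lceil b/2\rceil,\lfloor b/2\rfloor,0,\dots,0).
\end{equation}
Then $u\succ v$, and the lead of $v$ is at least $(L-3)/4$.

\textbf{Part (i).} Choose $a-b\in\{0,1\}$ and let $L\to\infty$. The lead of $v$ tends to infinity, so $K_1(v+N)=1$ with probability tending to one. Since $K_1\leq m$, we get $F_1(v)\to1$.

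The first two coordinates of $u+N$ are the two largest with probability tending to one. They differ by less than $1$ when $-1<N_1-N_2<0$. This event has positive probability, because $N_1-N_2$ is symmetric and atomless and $\Prob(|N_1-N_2|<1)>0$. Hence $\liminf F_1(u)>1$, and $\Lk_1(u)>\Lk_1(v)$ for all large $L$.

\textbf{Part (ii).} Let $p_s$ be the probability of returning label $1$ on the histogram $(s,L-s,0,\dots,0)$. Then $p_0\leq\varepsilon$ and $p_L\geq1-\varepsilon$, so $p_{s+1}-p_s\geq(1-2\varepsilon)/L$ for some $s$. Put $u'=(s,L-1-s,0,\dots,0)$. In~\eqref{eq:leak}, take $z=\delta_1$ for label $1$ and $z=\delta_2$ for all the other labels. This gives
\begin{equation*}
\exp\Lk_1(u')\geq p_{s+1}+(1-p_s)\geq1+\frac{1-2\varepsilon}{L}.
\end{equation*}
Let $a\geq b$ be the numbers $s$ and $L-1-s$ in order, and define $v$ by~\eqref{eq:pair}. Then $u'\succ v$. In each histogram $v+\delta_i$, label $1$ leads by at least $(L-7)/4$. Therefore
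\begin{equation*}
\exp\Lk_1(v)\leq1+\sum_{i=1}^m\Prob(Y\neq1\mid V=v+\delta_i)\leq1+m\varepsilon.
\end{equation*}
Schur-concavity forces $(1-2\varepsilon)/L\leq m\varepsilon$, which is the claim. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{theo:main}}
\label{app:main}
\textbf{Part (i).} By Lemma~\ref{lem:order}(ii), $x\ew x'$ implies $K_t(x)\leq K_t(x')$. The coupling of Theorem~\ref{theo:preserve} thus gives $K_t(u+N')\leq K_t(v+N'')$ almost surely. Taking expectations and using Lemma~\ref{lem:count} completes the proof.

\textbf{Part (ii), sufficiency of the order.} The map $S$ is additive on sorted vectors, so $u\ew v$ implies $u+w\ew v+w$. Rescaled noise is still log-concave, so~\eqref{eq:stable} follows from (i).

\textbf{A derivative formula.} For any bounded density $g$,
\begin{equation*}
F_\tau(x)=\sum_{j=1}^m\int g(y)\prod_{l\neq j}G(y+\tau+x_j-x_l)\,dy,
\end{equation*}
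and $G$ is Lipschitz. We differentiate under the integral in a direction $h$, replace $y+\tau+x_j$ by $y$ in the $j$th term, and collect the two contributions of each pair of classes. This gives
\begin{equation}\label{eq:DF}
D_hF_\tau(x)=-\sum_{i<j}\kappa^\tau_{ij}(x)\,(h_i-h_j),
\end{equation}
where, with $g_i(y)=g(y-x_i)$ and $\Pi_{ij}(y)=\prod_{l\neq i,j}G(y-x_l)$,
\begin{equation}\label{eq:kappa}
\kappa^\tau_{ij}(x)=\int\bigl[g_i(y)\,g_j(y-\tau)-g_i(y-\tau)\,g_j(y)\bigr]\,\Pi_{ij}(y)\,dy.
\end{equation}

\textbf{Part (ii), necessity of the order.} Let $h=u-v$, and suppose that $\langle\eta_k,h\rangle<0$ for some $k$. We will violate~\eqref{eq:stable}.

A continuous log-concave density is bounded, tends to zero at $\pm\infty$, and is absolutely continuous with $g'\in L^1$. Hence $(g-g(\cdot-\tau))/\tau\to g'$ in $L^1$ as $\tau\to0$. The bracket in~\eqref{eq:kappa} equals
\begin{equation*}
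\bigl[g_i(y)-g_i(y-\tau)\bigr]g_j(y)-g_i(y)\bigl[g_j(y)-g_j(y-\tau)\bigr].
\end{equation*}
It follows that, uniformly in $x$,
\begin{equation}\label{eq:omega}
\frac{\kappa^\tau_{ij}(x)}{\tau}\longrightarrow\omega_{ij}(x)\coloneqq\int(g_i'g_j-g_ig_j')\,\Pi_{ij}\,dy\qquad\text{as }\tau\to0.
\end{equation}
By dominated convergence, $\omega_{ij}$ is continuous. It is invariant under common shifts, and it vanishes when $x_i=x_j$.

Let $I$ be the open interval on which $g>0$, and fix $a>0$ smaller than its length. For $M>a$, consider
\begin{equation*}
x=(\underbrace{0,\dots,0}_{k},-a,-M,\dots,-M).
\end{equation*}
As $M\to\infty$, we have $\omega_{ij}(x)\to0$ for $i\leq k+1<j$. For $i\leq k$, we have
\begin{equation*}
\omega_{i,k+1}(x)\longrightarrow\omega\coloneqq\int_{I\cap(I-a)}g(y)\,g(y+a)\bigl[\theta(y)-\theta(y+a)\bigr]G(y)^{k-1}\,dy,
\end{equation*}
where $\theta=g'/g$ is non-increasing on $I$. All the other $\omega_{ij}(x)$ are zero.

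The integrand is non-negative. If $\omega=0$, then $\theta$ is constant on $[y,y+a]$ for almost every $y\in I\cap(I-a)$, and hence on $I$. Then $g$ is monotone on $I$, which is impossible because it tends to zero at both ends of $I$. So $\omega>0$. Since $\sum_{i\leq k}(h_i-h_{k+1})=\langle\eta_k,h\rangle<0$, we can fix $M$ so large that
\begin{equation*}
\Omega\coloneqq\sum_{i<j}\omega_{ij}(x)\,(h_i-h_j)<0.
\end{equation*}

Now use the noise $\sigma N$ and the sorted histogram $w$ with $w_j=\lfloor\sigma(x_j+M)\rfloor$. With this noise, the leakage at a histogram $z$ is $\log F_{t/\sigma}(z/\sigma)$. As $\sigma\to\infty$, the point $(v+w+sh)/\sigma$ tends to $x+M\mathbf 1$, uniformly in $s\in[0,1]$. By~\eqref{eq:DF} and~\eqref{eq:omega},
\begin{equation*}
F_{t/\sigma}\Bigl(\frac{u+w}{\sigma}\Bigr)-F_{t/\sigma}\Bigl(\frac{v+w}{\sigma}\Bigr)=\frac1\sigma\int_0^1D_hF_{t/\sigma}\Bigl(\frac{v+w+sh}{\sigma}\Bigr)ds=-\frac{t}{\sigma^2}\bigl(\Omega+o(1)\bigr).
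\end{equation*}
This is positive for large $\sigma$, so~\eqref{eq:stable} fails. \hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{prop:cosh}}
\label{app:cosh}
We show that for every sorted $x$, every $\tau>0$ and every $j\geq2$,
\begin{equation}\label{eq:mono}
\kappa^\tau_{1j}(x)\geq\dots\geq\kappa^\tau_{j-1,j}(x)\geq0.
\end{equation}
This suffices. For $h=\eta_l$, the sequence $(h_i-h_j)_{i<j}$ has non-negative partial sums, so~\eqref{eq:abel} and~\eqref{eq:DF} give $D_hF_\tau(x)\leq0$. By Lemma~\ref{lem:order}(iii), $F_\tau$ is then non-increasing along the segment from a sorted $v$ to a sorted $u\ew v$. Since $\tau$ is arbitrary, this covers every $t$ and every noise scale.

Multiplying $g$ and $G$ by $\sinh1$ does not affect~\eqref{eq:mono}, so we take $g=\cosh$ and $G=\sinh$ on $[0,1]$. Fix $i<j$, shift $x$ so that $x_j=0$, and write $d=x_i\geq0$.

\textbf{Non-negativity.} Let $r=\min\{d,\tau\}$ and $r'=\max\{d,\tau\}$. Substituting $y+r$ for $y$ in the first term of~\eqref{eq:kappa} gives
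\begin{equation*}
\kappa^\tau_{ij}=\int g(y)\bigl[g(y+r-r')\,\Pi_{ij}(y+r)-g(y-r-r')\,\Pi_{ij}(y)\bigr]dy.
\end{equation*}
This is non-negative, because $\Pi_{ij}$ is non-decreasing and $g$ is non-decreasing on $(-\infty,1]$.

\textbf{Monotonicity.} Let $i'<i$ and $\alpha=x_{i'}-x_i\geq0$. Put $b=y-d$ and $a=b-\alpha$. Then
\begin{equation*}
\kappa^\tau_{i'j}-\kappa^\tau_{ij}=\int E(y)\,\Pi(y)\,dy,\qquad E(y)=g(y-\tau)\,U-g(y)\,W,
\end{equation*}
where $\Pi(y)=\prod_{l\neq i',i,j}G(y-x_l)$ is non-decreasing, and
\begin{equation*}
U=g(a)G(b)-g(b)G(a),\qquad W=g(a-\tau)G(b)-g(b-\tau)G(a).
\end{equation*}
We have $U=\sinh\alpha$ if $0\leq a\leq b\leq1$, $U=\cosh a\,\sinh1$ if $0\leq a\leq1<b$, and $U=0$ otherwise. Thus $E(y)\geq0$ if $y>1$, where $g(y)=0$. Also $E(y)\geq0$ if $a<\tau$, where $W\leq0$.

The remaining range is $\tau+d+\alpha\leq y\leq1$. If it has measure zero, we are done, so assume $\tau+d+\alpha<1$. In this range, $W=\cosh\tau\,\sinh\alpha$ and $E(y)=-\sinh\alpha\,\sinh\tau\,\sinh y$. Since $\sinh\tau\leq\tau\sinh1$ and $(\cosh1-1)\sinh1<1$, the negative part of $E$ has integral at most $\tau\sinh\alpha$.

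On $(1,1+\tau)$, we have $E\geq U$. Moreover, $U\geq\sinh\alpha$ on $(1,1+d+\alpha)$, and $U\geq\sinh1$ on $(1+d,1+d+\alpha)$. If $\tau\leq d+\alpha$, the first bound gives $\int_1^{1+\tau}E\,dy\geq\tau\sinh\alpha$. Otherwise, the second gives $\int_1^{1+\tau}E\,dy\geq\alpha\sinh1\geq\sinh\alpha\geq\tau\sinh\alpha$.

The negative part of $E$ lies to the left of $1$, and $\Pi$ is non-decreasing. Therefore
\begin{equation*}
\int E\,\Pi\,dy\geq\Pi(1)\,(\tau\sinh\alpha-\tau\sinh\alpha)=0,
\end{equation*}
which proves~\eqref{eq:mono}. \hfill$\blacksquare$

\end{document}
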